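\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\sphere}{S^{n-1}}
\newcommand{\ball}{B^n_2}
\newcommand{\Kn}{\mathcal{K}^n}
\newcommand{\Ke}{\mathcal{K}^n_e}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}

\title[The symmetric Ehrhard inequality in high dimensions]
{The symmetric Ehrhard inequality in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gaussian radius $R(K)$ of a convex body $K\subset\Rn$ is the radius of the centered ball with the same Gaussian volume. For every $q<1$, the functional $R^q$ is shown to be concave under Minkowski combinations of origin-symmetric convex bodies whose Gaussian volumes are bounded away from $1$, once $n$ is large. No exponent $q>1$ is possible. This establishes an asymptotic form of Livshyts' conjectured symmetric Ehrhard inequality in that range of volumes. An explicit strengthening of the Gaussian Brunn--Minkowski inequality of Eskenazis and Moschidis is obtained in every dimension. As an application, the uniqueness theorem for the even Gaussian Minkowski problem is extended below volume $1/2$, to an asymptotically optimal threshold.

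\vskip 2mm \noindent {\bf Keywords:} Ehrhard inequality; Brunn--Minkowski inequality; Gaussian Minkowski problem; second variation.

\vskip 2mm \noindent {\bf Mathematics Subject Classification (2020):} 52A40 (primary), 52A20, 60E15, 60G44.
\end{abstract}

\maketitle

\section{Introduction}

The Gaussian Minkowski problem asks to what extent a convex body $K\subset\Rn$ can be recovered from its Gaussian surface area measure $S_{\gamma_n,K}$, the first variation of the standard Gaussian volume $\gamma_n$ at $K$. It goes back to Gardner, Hug, Weil, Xing and Ye \cite{GHWXY} and to Huang, Xi and Zhao \cite{HXZ}. Li and Ye \cite{LY} recently computed this first variation for epigraphs of convex functions, and solved the corresponding even problem at Gaussian volume $1/2$. As in the classical theory, uniqueness of solutions depends on the second variation, that is, on an inequality of Brunn--Minkowski type. The one used in \cite{HXZ} is due to Ehrhard \cite{Ehr}: if $\Phi$ is the standard normal distribution function and $z(K)=\Phi^{-1}(\gamma_n(K))$, then
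\begin{equation}\label{ehrhard}
z\big((1-\lambda)K+\lambda L\big)\geq(1-\lambda)z(K)+\lambda z(L),\qquad \lambda\in[0,1].
\end{equation}
It gives uniqueness among convex bodies of Gaussian volume at least $1/2$. See \cite{CHLZ} for the difficulties that arise below this level.

The extremal sets in \eqref{ehrhard} are half-spaces, so a stronger inequality should hold in the class $\Ke$ of origin-symmetric convex bodies. This paper is concerned with finding it. Define the \emph{Gaussian radius} $R(K)$ by
$$\gamma_n\big(R(K)\ball\big)=\gamma_n(K),$$
where $\ball$ is the unit ball, and for $q>0$ consider the inequality
\begin{equation}\label{BM}
R\big((1-\lambda)K+\lambda L\big)^q\geq(1-\lambda)R(K)^q+\lambda R(L)^q.
\end{equation}
Two concentric balls show that \eqref{BM} is false for $q>1$. For $q=1$ they give equality, and \eqref{BM} turns into the classical Brunn--Minkowski inequality as the bodies shrink to the origin. When the Gaussian volumes stay in a compact subinterval of $(0,1)$ and $n$ is large, $z$ is almost an affine function of $R^{2/3}$ (this is the Wilson--Hilferty approximation \cite{WH}; see Lemma \ref{balls}). In that range \eqref{ehrhard} yields \eqref{BM} for $q<2/3$, and half-spaces show that every $q>2/3$ fails without symmetry.

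We briefly recall what is known for symmetric bodies. Gardner and Zvavitch \cite{GZ} asked whether $\gamma_n^{1/n}$ is concave under Minkowski combinations. After the work of Kolesnikov and Livshyts \cite{KL}, this was proved on $\Ke$ by Eskenazis and Moschidis \cite{EM}. Extensions and entropic versions appear in \cite{AR,CR}, and bodies that merely contain the origin are treated in \cite{Yang}. The logarithmic Brunn--Minkowski inequality, of which a proof is presented in \cite{OAI}, gives the exponent $1/n$ for all even log-concave measures. At a fixed Gaussian volume and for large $n$, however, the concavity of $\gamma_n^{1/n}$ is weaker than \eqref{ehrhard}.

The optimal inequality was conjectured by Livshyts \cite{Liv}. She predicts that, among symmetric convex sets of given Gaussian volume, $\gamma_n$ is least concave at one of the round cylinders $rB_2^k\times\R^{n-k}$, $1\leq k\leq n$. On the range of volumes where this cylinder is the ball, the conjecture is \eqref{BM} with $q=1$. She also proved estimates, involving further geometric parameters of the body, in which round cylinders give equality. To our knowledge, no improvement of \eqref{ehrhard} in terms of the volumes alone was known at fixed volume in high dimensions.

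Our main result gives every exponent below the conjectured one, simultaneously for all volumes from $0$ up to any fixed level.

\vskip 2mm\noindent{\bf Theorem \ref{main}.} {\em Let $q\in(0,1)$ and $v_0\in(0,1)$. There exists $n_0=n_0(q,v_0)$ such that \eqref{BM} holds for all $n\geq n_0$, all $\lambda\in[0,1]$ and all $K,L\in\Ke$ with $\gamma_n(K),\gamma_n(L)\leq v_0$.}
\vskip 2mm

This is an asymptotic result and does not settle Livshyts' conjecture in full. It does not reach the endpoint $q=1$, low dimensions, or volumes tending to $1$. In the last regime the ball is no longer extremal: for $n\geq2$, the positive function $R([-a,a]\times\R^{n-1})-a$ tends to $0$ as $a\to\infty$, and so cannot be concave.

Theorem \ref{main} rests on two inequalities. The first one, proved in Section \ref{sec3}, adds a dimension-free second-order term to the Gaussian Minkowski inequality. Let $\phi=\Phi'$, let $h_K$ be the support function of $K$, and put
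\begin{equation}\label{defs}
\begin{gathered}
\ell_K(L)=\frac1{\phi(z(K))}\int_{\sphere}h_L\,dS_{\gamma_n,K},\qquad H(K)=\ell_K(K),\\
D(K,L)=\ell_K(L)-\ell_K(K)-\big(z(L)-z(K)\big).
\end{gathered}
\end{equation}
Differentiating \eqref{ehrhard} at $\lambda=0$ gives the Minkowski inequality $D(K,L)\geq0$.

\vskip 2mm\noindent{\bf Theorem \ref{second}.} {\em For $\delta,v_0\in(0,1)$ there is $C=C(\delta,v_0)$, independent of $n$, with the following property. If $K,L$ are convex bodies with $\int_Kx\,d\gamma_n=o$, $\gamma_n(K)\leq v_0$ and $|z(L)-z(K)|\leq1$, then
$$D(K,L)\geq\frac{1-\delta}{6}\cdot\frac{(z(L)-z(K))^2}{H(K)+C(1+|z(K)|)}.$$}

Balls of high dimension show that the constant $1/6$ is optimal. The second inequality takes care of exponentially small volumes, but it holds for all volumes and in all dimensions. Define $\rho(K)\in(0,1)$ by
\begin{equation}\label{rho}
\gamma_n(K)^{1/n}=\rho(K)\,e^{(1-\rho(K)^2)/2}.
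\end{equation}

\vskip 1mm\noindent{\bf Theorem \ref{explicit}.} {\em For all $n\geq1$, $K,L\in\Ke$ and $\lambda\in[0,1]$,
$$\rho\big((1-\lambda)K+\lambda L\big)\geq(1-\lambda)\rho(K)+\lambda\rho(L).$$}

The function $\rho e^{(1-\rho^2)/2}$ is increasing and strictly concave on $(0,1)$. Hence Theorem \ref{explicit} strengthens the concavity of $\gamma_n^{1/n}$ proved in \cite{EM}.

Let us return to the Minkowski problem. In terms of the Gaussian radius, the condition $\gamma_n\geq1/2$ of \cite{HXZ} reads $R^2\geq n-2/3+o(1)$. Corollary \ref{unique} shows that, for symmetric bodies and large $n$, the number $2/3$ may be replaced by any $q<1$, and by no $q>1$.

Both inequalities are proved by a stochastic coupling. The heat flow of $\Phi^{-1}\circ\gamma_n$ was used by Borell \cite{Bor} to prove \eqref{ehrhard}. Our discount factor and our choice of drift are modeled on van Handel's game \cite{vH}. Following the gradient and the Hessian along the flow is an idea from Eldan's stochastic localization \cite{Eld,EMi}, and Section \ref{sec4} uses F\"ollmer's process as in \cite{Leh}. The additional ingredient here is that $K$ and $L$ are evolved with \emph{different clocks}. Changing the clock has a second-order cost, proportional to $H(K)$. It also produces a first-order gain, because a certain martingale starts at the origin and therefore spends its energy late. The main difficulty is to make the word ``late'' sharp. We show that either the mean energy is almost convex in time, or a Hessian develops a large eigenvalue, in which case \eqref{ehrhard} is already far from equality.

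\section{Preliminaries}

Let $\Kn$ be the set of convex bodies (compact convex sets with nonempty interior) in $\Rn$, and let $o$ be the origin. The Hilbert--Schmidt and operator norms of a matrix are written $\|\cdot\|$ and $\|\cdot\|_{\op}$, and $a^+=\max\{a,0\}$. For $K\in\Kn$, the measure $S_{\gamma_n,K}$ is the image of $(2\pi)^{-n/2}e^{-|x|^2/2}\,d\mathcal H^{n-1}|_{\partial K}$ under the Gauss map. For every nonempty compact convex set $L$,
\begin{equation}\label{variation}
\frac{d}{dr}\Big|_{0^+}z(K+rL)=\ell_K(L),\qquad
\frac{d}{dr}\Big|_{0^+}z\big((1-r)K+rL\big)=\ell_K(L)-\ell_K(K).
\end{equation}
See \cite[Theorem 3.3]{HXZ}. The underlying formula holds for any continuous density \cite{KrL}, so the position of the origin plays no role. The map $\ell_K$ is Minkowski linear. For convex bodies and $0<\lambda<1$, equality holds in \eqref{ehrhard} only if $K=L$ \cite{SvH}.

The divergence theorem gives the identity in
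\begin{equation}\label{H}
H(K)=\frac1{\phi(z(K))}\int_K(n-|x|^2)\,d\gamma_n\leq H\big(R(K)\ball\big),
\end{equation}
and the inequality holds because the integrand decreases with $|x|$. We shall use the classical fact that a continuous function $g$ on $[0,1]$ is concave if
\begin{equation}\label{criterion}
\limsup_{r\to0}\frac{g(\lambda+r)+g(\lambda-r)-2g(\lambda)}{r^2}\leq0\quad\text{for every }\lambda\in(0,1).
\end{equation}

For $K\in\Kn$, let $p(K)$ and $-Q(K)$ be the gradient and the Hessian at $o$ of the smooth function $y\mapsto z(K-y)$. By \eqref{ehrhard}, $Q(K)$ is positive semidefinite.

\begin{lemma}\label{bounds}
There is an absolute constant $C$ such that $|p(K)|\leq1$ and $\|Q(K)\|\leq C(1+|z(K)|)$ for all $K\in\Kn$.
\end{lemma}

\begin{proof}
Write $z,p,Q$ for the three quantities. Differentiating $\gamma_n(K-y)$ gives
$$\phi(z)p=\int_Kx\,d\gamma_n,\qquad -\phi(z)(Q+z\,p\otimes p)=\int_K(x\otimes x-I)\,d\gamma_n.$$
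Among sets of given Gaussian volume, a half-space maximizes the integral of a linear function. Hence $|p|\leq1$.

Let $S$ be symmetric with $\|S\|=1$, and let $g(x)=\langle Sx,x\rangle-\tr S$. Then $\int g\,d\gamma_n=0$, and diagonalizing $S$ shows that $\int e^{|g|/4}d\gamma_n\leq4$. Put $m=\Phi(-|z|)$. Jensen's inequality, applied on $K$ or on its complement, gives $|\int_Kg\,d\gamma_n|\leq4m\log(4/m)$. Since $m$ is comparable to $\phi(z)/(1+|z|)$, this is at most $C(1+|z|)\phi(z)$.
\end{proof}

We also need to compare $R$ with $z$ and with $\rho$. The change of variable in part (i) below is that of Temme \cite{Tem}.

\begin{lemma}\label{balls}
Let $q,v_0\in(0,1)$, $\alpha\in(0,1/2)$ and $\zeta(r)=z(r\ball)$. The following hold for $n\geq n_0(q,v_0,\alpha)$.

\noindent{\rm(i)} If $r\geq(1-\alpha)\sqrt n$ and $\gamma_n(r\ball)\leq v_0$, then, with $C$ depending only on $v_0$,
$$r\zeta'(r)\geq\frac{\sqrt n}C,\qquad 1+|\zeta(r)|\leq C\alpha\sqrt n,\qquad \Big|\frac{r\zeta''(r)}{\zeta'(r)}+\frac13\Big|\leq C\alpha.$$
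{\rm(ii)} For $0<r<(1-\alpha)\sqrt n$, $r^q$ is an increasing concave function of $\rho(r\ball)$.
\end{lemma}

\begin{proof}
Write $x=r/\sqrt n$ and $V=\gamma_n(r\ball)$.

(i) The function $\omega(x)=\operatorname{sgn}(x-1)\sqrt{x^2-1-2\log x}$ is a smooth diffeomorphism of $(0,\infty)$ onto $\R$, with $\omega'(1)=\sqrt2$ and $\omega''(1)/\omega'(1)=-1/3$. Put $y=\sqrt n\,\omega(x)$. Polar coordinates and Stirling's formula give
$$V=\int_{-\infty}^y\phi(t)e^{k(t)}\,dt,\qquad k(t)=c_n+g(t/\sqrt n),$$
where $c_n=O(1/n)$ and $g(\omega(x))=\log\big(\sqrt2\,\omega(x)/(x^2-1)\big)$. The function $g$ is smooth and $g(0)=0$. As $\omega\to-\infty$, $x^2$ and its derivatives in $\omega$ tend to zero. Hence $g'$ and $g''$ are bounded on $(-\infty,1]$.

By the central limit theorem, $y$ is bounded above in terms of $v_0$. Thus $|x-1|\leq\alpha$ and $1+|y|\leq C\alpha\sqrt n$ for large $n$. Fix $y$, and set
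$$b=k'(y)=O(n^{-1/2}),\qquad \tilde y=y-b,\qquad a=k(y)-by+\frac{b^2}2=O\Big(\frac{1+y^2}n\Big).$$
By Taylor's formula, $\phi(t)e^{k(t)}=e^a\phi(t-b)\exp\big(O((t-y)^2/n)\big)$ for $t\leq y$. Under the probability density proportional to $\phi(t-b)$ on $(-\infty,y]$, the variable $y-t$ has uniformly sub-Gaussian tails. Therefore
$$V=e^a\Phi(\tilde y)\big(1+O(1/n)\big),\qquad V_y=e^a\phi(\tilde y),\qquad V_{yy}=-\tilde y\,V_y.$$

Let $z=\Phi^{-1}(V)$ and $M=\Phi/\phi$. On any half-line $(-\infty,A]$, $(\log\Phi)'(t)$ is comparable to $1+|t|$, and $(\log M)'(t)=O(1/(1+|t|))$. It follows in turn that
$$z-\tilde y=O\Big(\frac{1+|y|}n\Big),\qquad z_y=\frac{M(z)}{M(\tilde y)}\big(1+O(1/n)\big)=1+O(1/n),$$
$$\frac{z_{yy}}{z_y}=zz_y-\tilde y=O\Big(\frac{1+|y|}n\Big).$$
The claims now follow from the identities
$$r\zeta'=\sqrt n\,x\omega'z_y,\qquad \frac{r\zeta''}{\zeta'}=\frac{x\omega''}{\omega'}+\sqrt n\,x\omega'\,\frac{z_{yy}}{z_y}.$$

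(ii) The power series of the incomplete gamma function gives
$$V=C_n\big(xe^{(1-x^2)/2}\big)^n\sum_{j\geq0}a_jx^{2j},\qquad a_j=\prod_{i=1}^j\frac n{n+2i},$$
where $\log C_n=O(\log n)$, $a_0=1$ and $0<a_j\leq1$. Let $J(t)=t+(1-e^{2t})/2$. Then $J(\log\rho)-J(\log x)$, as a function of $\log x\leq\log(1-\alpha)$, tends to zero uniformly together with its first two derivatives. On $(-\infty,\log(1-\alpha/2)]$, $J'$ is bounded away from zero and $J',J'',J'''$ are bounded. Hence $\log x=S(\log\rho)$, where $S'\to1$ and $S''\to0$ uniformly. The second derivative of $x^q$ in $\rho$ has the sign of $qS'^2+S''-S'$, which tends uniformly to $q-1<0$.
\end{proof}

\section{A second-order Minkowski inequality for the Gaussian volume}\label{sec3}

In this section we prove Theorem \ref{second}. Let $E$ be either $\Rn$ or a line through the origin, let $P$ be the orthogonal projection onto $E$, and let $A_t=(I-tP)^{1/2}$. For $K\in\Kn$, $0\leq t<1$ and $x\in E$, define
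\begin{equation}\label{flow}
K^{t,x}=A_t^{-1}(K-x),\qquad f_K(t,x)=\gamma_n(K^{t,x}),\qquad u_K=\Phi^{-1}(f_K).
\end{equation}
All spatial derivatives are taken in $E$. Since $\partial_tf_K+\frac12\Delta f_K=0$, one has
\begin{equation}\label{pde}
\partial_tu_K+\tfrac12\Delta u_K=\tfrac12u_K|\nabla u_K|^2.
\end{equation}
Moreover, $\sqrt{1-t}\,\nabla u_K=Pp(K^{t,x})$ and $(1-t)\nabla^2u_K=-PQ(K^{t,x})P$. By Lemma \ref{bounds},
\begin{equation}\label{derivs}
|\nabla u_K|^2\leq\frac1{1-t},\qquad \nabla^2u_K\leq0,\qquad \|\nabla^2u_K\|\leq C\,\frac{1+|u_K|}{1-t}.
\end{equation}

Fix $K$ and $T_0\in(0,1)$, and write $z=z(K)$. Let $W$ be a standard Brownian motion in $E$, with its natural filtration $(\mathcal F_t)$. By \eqref{derivs}, the equation
$$dX_t=dW_t-(u_K\nabla u_K)(t,X_t)\,dt,\qquad X_0=o,$$
has a locally Lipschitz drift of linear growth on $[0,T_0]$, and hence a unique strong solution. From now on $u,\nabla u,\nabla^2u$ denote $u_K$ and its derivatives at $(t,X_t)$. Put
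$$\eta_t=\exp\Big(-\frac12\int_0^t|\nabla u|^2\Big),\qquad Z_t=-\eta_t\nabla u,\qquad \Gamma_t=-\eta_t\nabla^2u,\qquad H_E=-\frac{\Delta f_K(0,o)}{\phi(z)}.$$
If $E=\Rn$, then $H_E=H(K)$ by \eqref{H}.

\begin{lemma}\label{process}
The following hold on $[0,T_0]$.

\noindent{\rm(i)} $dZ_t=\Gamma_t\,dW_t$, and $1-t\leq\eta_t^2=1-\int_0^t|Z|^2$.

\noindent{\rm(ii)} $|u|\leq|z|+U$ and $u^+\leq z^++U$, where each moment of the random variable $U$ is bounded in terms of $T_0$ only.

\noindent{\rm(iii)} The drift of $\Gamma_t$ is $-\eta_t\big(\nabla u\otimes\nabla^2u\nabla u+\nabla^2u\nabla u\otimes\nabla u+u(\nabla^2u)^2\big)$.

\noindent{\rm(iv)} For every bounded Borel function $g$,
$$\E\,\frac{\eta_t\,g(X_t)}{\phi(u)}=\frac{\E\,g(W_t)}{\phi(z)}.$$
\end{lemma}

\begin{proof}
Apply It\^o's formula, using \eqref{pde} and its first two spatial derivatives. This gives (iii), together with
$$du=\langle\nabla u,dW\rangle-\tfrac12u|\nabla u|^2dt,\qquad d(\nabla u)=\nabla^2u\,dW+\tfrac12|\nabla u|^2\nabla u\,dt.$$
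The second equation and \eqref{derivs} yield (i). The first says that $u/\eta_t=z+\int_0^t\eta^{-1}\langle\nabla u,dW\rangle$. The integrand has norm at most $(1-T_0)^{-1}$, so (ii) follows.

By \eqref{pde}, the process
$$N_t=\frac{\phi(u_K(t,W_t))}{\phi(z)}\exp\Big(\frac12\int_0^t|\nabla u_K(t',W_{t'})|^2\,dt'\Big)$$
satisfies $dN_t=-N_t\langle(u_K\nabla u_K)(t,W_t),dW_t\rangle$. It is bounded, hence a martingale. By Girsanov's theorem, the law of $W$ under the density $N_{T_0}$ is the law of $X$. This proves (iv).
\end{proof}

Call a body $M\in\Kn$ \emph{$\kappa$-stable}, where $0<\kappa\leq1/2$, if
$$D(M,N)\geq\kappa\min\big\{|z(N)-z(M)|,\ |z(N)-z(M)|^2\big\}\quad\text{for all }N\in\Kn.$$
The next proposition is our main tool. In it, the function $\vartheta$ changes the clock of $L$, and the event $\Omega$ carries stability from time $T$ back to time $0$.

\begin{pro}\label{perturb}
Let $0<T\leq T_0$ and $0<\kappa\leq1/2$. Let $\vartheta:[0,1]\to[-1,1]$ be piecewise continuous and constant on $[T,1]$, with $\int_0^1\vartheta=0$, and with $\vartheta(T)=0$ unless $E=\Rn$. Let $\Omega\in\mathcal F_T$ be an event on which $K^{T,X_T}$ is $\kappa$-stable. Assume that $\Omega=\emptyset$ or $\vartheta\equiv0$, and put
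$$\xi_0=\E\Big[\int_0^T\vartheta|Z_t|^2\,dt+\big(\vartheta(T)+\mathbf 1_\Omega\big)\eta_T^2\Big].$$
Then, for every $L\in\Kn$ and $|\eps|\leq\kappa$, with $s=z(L)-z(K)$,
$$D(K,L)\geq\frac{\eps\xi_0s}2-|H_E|\Big(\frac{\eps^2}8+|\eps|^3\Big)\int_0^1\vartheta^2\,dt-C\eps^2\big(\kappa^{-1}+|z|+|s|\big),$$
where $C$ depends only on $T_0$.
\end{pro}

\begin{proof}
We first construct the coupling. Let
$$\xi_t=\E\Big[\int_t^T\vartheta|Z|^2+\big(\vartheta(T)+\mathbf 1_\Omega\big)\eta_T^2\ \Big|\ \mathcal F_t\Big].$$
By Lemma \ref{process}(i), $|\xi_t|\leq\eta_t^2$. Martingale representation gives
$$d\xi_t=-\vartheta|Z|^2dt+\langle b_t,dW_t\rangle.$$
The martingale $\xi_t+\int_0^t\vartheta|Z|^2$ is bounded by $1$. Hence each moment of $\int_0^T|b|^2$ is bounded by an absolute constant, by the Burkholder--Davis--Gundy inequality. Put
$$\theta=1+\eps\vartheta,\qquad \tau(t)=\int_0^t\theta,\qquad w=\sqrt{\eta^2+\eps\xi}.$$
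Then $\tau(1)=1$, $1-\tau(t)\geq(1-t)/2$, $\eta^2/2\leq w^2\leq2$ and $|w-\sqrt\theta\,\eta|\leq2|\eps|$. Furthermore,
$$dw=-\Big(\frac{\theta|Z|^2}{2w}+\frac{\eps^2|b|^2}{8w^3}\Big)dt+\frac\eps{2w}\langle b,dW\rangle.$$
Let $v$ and $\nabla v$ denote $u_L$ and its gradient at $(\tau(t),Y_t)$, where $Y_0=o$ and
$$dY=\sqrt\theta\,dW+a\,dt,\qquad a=-\frac{\theta v}{2w}(w\nabla v-Z)-\frac{\eps\sqrt\theta}{2w^2}\,b.$$
The noise is additive. The first term of $a$ is locally Lipschitz in $Y$ with linear growth, and the second does not depend on $Y$. So this equation can be solved pathwise on $[0,T]$, and $\sup|Y|$ has finite moments. By \eqref{pde},
$$dv=\sqrt\theta\langle\nabla v,dW\rangle+\Big(\frac{\theta v}{2w}\langle\nabla v,Z\rangle-\frac{\eps\sqrt\theta}{2w^2}\langle\nabla v,b\rangle\Big)dt.$$
Since $|\nabla v|$, $|Z|$ and $1/w$ are bounded in terms of $T_0$, Gronwall's lemma gives
\begin{equation}\label{vbound}
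\E\sup_{t\leq T}v^2\leq C\big(1+z(L)^2\big).
\end{equation}

Next, consider $\Xi=w(v-u)+\langle Z,Y-X\rangle$. The drift of $wv+\langle Z,Y\rangle$ is
$$\frac{\theta v}{2w}\big(w^2|\nabla v|^2-|Z|^2\big)+\langle w\nabla v+Z,a\rangle+\frac{\eps\sqrt\theta}{2w}\langle b,\nabla v\rangle-\frac{\eps^2v|b|^2}{8w^3}+\sqrt\theta\tr\Gamma.$$
Our choice of $a$ cancels every term containing $\nabla v$, and leaves
$$\sqrt\theta\tr\Gamma+\frac{\eps\sqrt\theta\,\eta}{2w^2}\langle b,\nabla u\rangle-\frac{\eps^2v|b|^2}{8w^3}.$$
The drift of $wu+\langle Z,X\rangle$ is
$$\tr\Gamma+\Big(\eta-\frac w2-\frac{\theta\eta^2}{2w}\Big)u|\nabla u|^2+\frac\eps{2w}\langle b,\nabla u\rangle-\frac{\eps^2u|b|^2}{8w^3}.$$
Put $H_t=\tr\Gamma+\eta u|\nabla u|^2=-\eta\,\Delta f_K(t,X_t)/\phi(u)$. Subtracting, we find that the drift of $\Xi$ is
$$(\sqrt\theta-1)H_t+\frac{(w-\sqrt\theta\eta)^2}{2w}\,u|\nabla u|^2-\frac{\eps(w-\sqrt\theta\eta)}{2w^2}\langle b,\nabla u\rangle-\frac{\eps^2(v-u)|b|^2}{8w^3}.$$
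Since $\Delta f_K(t,W_t)$ is a bounded martingale, Lemma \ref{process}(iv) gives $\E H_t=H_E$. Each of the other three terms carries a factor of size $\eps^2$. The integrands of the stochastic integrals in $\Xi$ are square integrable. Thus Lemma \ref{process}(ii) and \eqref{vbound} yield
\begin{equation}\label{middle}
w_0s\leq\E\,\Xi_T+H_E\int_0^T(1-\sqrt\theta)\,dt+C\eps^2(1+|z|+|s|).
\end{equation}

It remains to estimate $\Xi_T$. Let $M=K^{T,X_T}$, $N=L^{\tau(T),Y_T}$, $s_T=z(N)-z(M)$ and $c=\sqrt{\theta(T)}$. The assumptions on $\vartheta$ give $A_{\tau(T)}=cA_T$, so that $cN=A_T^{-1}(L-Y_T)$. By \eqref{variation}, $\ell_M(\{-A_T^{-1}y\})=\langle\nabla u,y\rangle$ for $y\in E$. The linearity of $\ell_M$ therefore gives
$$c\big(s_T+D(M,N)\big)=\ell_M(A_T^{-1}L)-\ell_M(A_T^{-1}K)+\langle\nabla u,Y_T-X_T\rangle+(1-c)H(M).$$
Multiplying by $\eta_T$, we obtain
\begin{equation}\label{terminal}
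\begin{aligned}
\Xi_T={}&\eta_T\big(\ell_M(A_T^{-1}L)-\ell_M(A_T^{-1}K)\big)+(1-c)\eta_TH(M)\\
&+\big[(w_T-c\eta_T)s_T-c\eta_TD(M,N)\big].
\end{aligned}
\end{equation}

We treat the three terms in order. Differentiate the identity $\gamma_n(K+rL)=\E f_{K+rL}(T,W_T)$ at $r=0^+$. The difference quotients are bounded, because the symmetric difference of $K+rL$ and $K$ has Lebesgue measure $O(r)$. By \eqref{variation} and Lemma \ref{process}(iv), we get $\E[\eta_T\ell_M(A_T^{-1}L)]=\ell_K(L)$. The same holds with $K$ in place of $L$. So the first term of \eqref{terminal} has mean $D(K,L)+s$.

The second term vanishes unless $E=\Rn$, in which case $\eta_TH(M)=(1-T)H_T$. In both cases its mean is $H_E\int_T^1(1-\sqrt\theta)\,dt$.

Outside $\Omega$ we have $w_T=c\eta_T$, so the bracket is nonpositive because $D(M,N)\geq0$. On $\Omega$ we have $c=1$ and $|w_T-\eta_T|\leq|\eps|\eta_T$. As $|\eps|\leq\kappa$, the bracket is then at most
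$$\eta_T\big(|\eps||s_T|-\kappa\min\{|s_T|,s_T^2\}\big)\leq\frac{\eps^2}{4\kappa}.$$

Inserting these three facts into \eqref{middle} gives
$$D(K,L)\geq(w_0-1)s-H_E\int_0^1(1-\sqrt\theta)\,dt-C\eps^2\big(\kappa^{-1}+|z|+|s|\big).$$
Finally, $|w_0-1-\eps\xi_0/2|\leq\eps^2$, and since $\int_0^1\vartheta=0$, Taylor's formula gives
$$0\leq\int_0^1(1-\sqrt\theta)\,dt\leq\Big(\frac{\eps^2}8+|\eps|^3\Big)\int_0^1\vartheta^2\,dt.$$
The proposition follows.
\end{proof}

Taking $E$ to be a line shows that a single large eigenvalue of $Q(K)$ keeps \eqref{ehrhard} away from equality, whatever the dimension.

\begin{lemma}\label{stable}
For every $A\geq1$ there is $\kappa=\kappa(A)>0$ such that every $K\in\Kn$ with $|z(K)|\leq A$ and $\|Q(K)\|_{\op}\geq1/A$ is $\kappa$-stable.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $A$. Let $E$ be spanned by an eigenvector for the largest eigenvalue of $Q(K)$, and let $T=T_0=1/2$. Then $\Gamma_t$ is a scalar, $\Gamma_0\geq1/A$, and $|H_E|\leq C$. By \eqref{derivs} and Lemma \ref{process}(ii) and (iii), $\E\Gamma_t\geq1/A-Ct$.

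Take $\Omega=\emptyset$, and let $\vartheta$ equal $-1$ on $[0,1/4)$, $1$ on $[1/4,1/2)$ and $0$ on $[1/2,1]$. Since $\frac d{dt}\E|Z_t|^2=\E\Gamma_t^2$, integration by parts gives
$$\xi_0=\int_0^{1/2}\min\{t,\tfrac12-t\}\,\E\Gamma_t^2\,dt\geq c>0.$$
By Proposition \ref{perturb}, $D(K,L)\geq\eps\xi_0s/2-C\eps^2(1+|s|)$ for all $|\eps|\leq1/2$. Choose $\eps=c'\operatorname{sgn}(s)\min\{|s|,1\}$ with $c'>0$ small.
\end{proof}

We can now prove the main theorem of this section.

\begin{thm}\label{second}
For $\delta,v_0\in(0,1)$ there is $C=C(\delta,v_0)$, independent of $n$, with the following property. If $K,L\in\Kn$ satisfy $\int_Kx\,d\gamma_n=o$, $\gamma_n(K)\leq v_0$ and $|z(L)-z(K)|\leq1$, then
\begin{equation}\label{secondineq}
D(K,L)\geq\frac{1-\delta}{6}\cdot\frac{(z(L)-z(K))^2}{H(K)+C(1+|z(K)|)}.
\end{equation}
\end{thm}

\begin{proof}
Take $E=\Rn$ and $T_0=1-\delta/16$, and write $s=z(L)-z(K)$. The barycenter condition means that $Z_0=o$. In particular, $H(K)=\tr\Gamma_0\geq0$. Let $A=A(\delta,v_0)$ be a large number, to be fixed below, and define
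$$\Omega_t=\big\{|z(K^{t,X_t})|\leq A\ \text{ and }\ \|Q(K^{t,X_t})\|_{\op}\geq1/A\big\}.$$

Suppose first that $\mathbb P(\Omega_T)\geq1/A$ for some $T\in(0,T_0]$. By Lemma \ref{stable}, Proposition \ref{perturb} applies with $\vartheta\equiv0$, $\Omega=\Omega_T$ and $\kappa=\kappa(A)$. Here $\xi_0\geq(1-T_0)/A$, and
$$D(K,L)\geq\frac{\eps\xi_0s}2-C\eps^2(1+|z|)\quad\text{for }|\eps|\leq\kappa.$$
Choosing $\eps=cs/(1+|z|)$ with $c>0$ small gives $D(K,L)\geq c's^2/(1+|z|)$. This implies \eqref{secondineq}.

Suppose now that $\mathbb P(\Omega_t)<1/A$ for all $t\in(0,T_0]$. By Lemma \ref{process}(iii) and It\^o's formula, the drift of $\|\Gamma_t\|^2$ is at least
$$\eta^2\big(4|\nabla^2u\nabla u|^2+2u\tr\big((\nabla^2u)^3\big)\big)\geq-2u^+\|\nabla^2u\|_{\op}\|\nabla^2u\|^2,$$
where we used $\nabla^2u\leq0$. By \eqref{derivs}, the last expression is bounded in absolute value by
$$C(1+u^+)^4\big(A^{-1}+\mathbf 1_{\Omega_t}+\mathbf 1_{\{u>A\}}\big).$$
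Since $z\leq\Phi^{-1}(v_0)$, Lemma \ref{process}(ii) and the Cauchy--Schwarz inequality bound its mean by $C(\delta,v_0)A^{-1/2}$. Fix $A$ so that this is at most $\beta=\delta/12$.

Let $e(t)=\E|Z_t|^2$, so that $e'(t)=\E\|\Gamma_t\|^2$. As $\sup_t\|\Gamma_t\|^2$ is integrable, localization and the drift estimate show that $e'(t)+\beta t$ is nondecreasing. Hence $\tilde e(t)=e(t)+\beta t^2/2$ is convex on $[0,T_0]$, and $\tilde e(0)=0$. Thus $\tilde e(t)/t$ is nondecreasing. Write $T=T_0$. Chebyshev's integral inequality for the measure $t\,dt$, and Lemma \ref{process}(i), give respectively
$$\int_0^Tt\,\tilde e\,dt\geq\frac{2T}3\int_0^T\tilde e\,dt\qquad\text{and}\qquad\int_0^T\tilde e\,dt\leq1+\beta.$$

Take $\Omega=\emptyset$, and let $\vartheta(t)=2t-1$ on $[0,T)$ and $\vartheta(t)=T$ on $[T,1]$. Then $\int_0^1\vartheta=0$ and $\int_0^1\vartheta^2\leq1/3$. Since $\E\eta_T^2=1-\int_0^Te$ and $e\leq\tilde e$,
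$$\xi_0=T-\int_0^T(1+T-2t)\,e(t)\,dt\geq T-\Big(1-\frac T3\Big)(1+\beta)\geq\frac13-\frac\delta6.$$
Put $\Sigma=H(K)+C_1(1+|z|)$ and $\eps=2s/\Sigma$. Then $H(K)|\eps|^3\leq2\eps^2$. If $C_1$ is large in terms of $T_0$, then $|\eps|\leq1/2$, and Proposition \ref{perturb} with $\kappa=1/2$ gives
$$D(K,L)\geq\frac{\eps\xi_0s}2-\frac{\eps^2\Sigma}{24}=\Big(\xi_0-\frac16\Big)\frac{s^2}\Sigma\geq\frac{1-\delta}6\cdot\frac{s^2}\Sigma.$$
This is \eqref{secondineq}.
\end{proof}

\section{A Brunn--Minkowski inequality for the Gaussian radius}\label{sec4}

The term $C(1+|z|)$ in \eqref{secondineq} is no longer negligible when $|z|$ is of order $\sqrt n$ or more. For such bodies we change the clock in the flow of
$$\Lambda(K)=-\log\gamma_n(K).$$
Take $E=\Rn$ in \eqref{flow} and let $\psi_K=-\log f_K$. Then
\begin{equation}\label{HJ}
\partial_t\psi_K+\tfrac12\Delta\psi_K=\tfrac12|\nabla\psi_K|^2.
\end{equation}
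By Pr\'ekopa's theorem, $\psi_K$ is convex in $x$. Up to a quadratic term and a rescaling of $x$, the function $-\psi_K(t,\cdot)$ is the logarithmic Laplace transform of a measure on the compact set $K$. Hence the spatial derivatives of $\psi_K$ of order at least two are bounded on $[0,T]\times\Rn$ for each $T<1$.

In this section $X$ denotes the F\"ollmer process of $K$ (see \cite{Leh}), given by $X_0=o$ and
$$dX_t=dW_t-Z_t\,dt,\qquad Z_t=\nabla\psi_K(t,X_t).$$
It is Brownian motion conditioned to end in $K$. More precisely, $X_t$ has density $f_K(t,\cdot)/\gamma_n(K)$ with respect to the law of $W_t$, and
\begin{equation}\label{follmer}
X_1\in K,\qquad \frac12\,\E\int_0^1|Z_t|^2\,dt=\Lambda(K).
\end{equation}
Put $\Gamma_t=\nabla^2\psi_K(t,X_t)$, $\sigma(t)=\E\tr\Gamma_t$, $\sigma_0=\sigma(0)$ and $e(t)=\E|Z_t|^2$.

\begin{lemma}\label{clock}
Let $K\in\Ke$.

\noindent{\rm(i)} One has $\sigma=\sigma_0+e$, the function $1/\sigma$ is concave on $[0,1)$, and
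$$0<\sigma_0=\frac1{\gamma_n(K)}\int_{\sphere}h_K\,dS_{\gamma_n,K}\leq n\big(1-\rho(K)^2\big).$$
{\rm(ii)} For every $L\in\Kn$ and every positive $\beta\in C[0,1]$, with $c=(\int_0^1\beta^2)^{1/2}$,
$$\Lambda(L)\geq\int_0^1\Big(\beta\sigma-\frac12\beta^2e\Big)dt-\frac c{\gamma_n(K)}\int_{\sphere}h_L\,dS_{\gamma_n,K}.$$
\end{lemma}

\begin{proof}
(i) By \eqref{HJ} and It\^o's formula, $dZ=\Gamma\,dW$ and the drift of $\Gamma$ is $\Gamma^2$. Hence $e'=\E\tr\Gamma^2=\sigma'$. By symmetry $e(0)=0$, so $\sigma=\sigma_0+e$.

Let $nm$ be the mean of $|x|^2$ under the normalized restriction of $\gamma_n$ to $K$. Then $\sigma_0=n(1-m)$, and \eqref{H} gives the formula for $\sigma_0$ and its positivity. The entropy of this restriction relative to $\gamma_n$ is $\Lambda(K)$. Gaussians maximize differential entropy for a given second moment, so
$$\frac n2(m-1-\log m)\leq\Lambda(K)=\frac n2\big(\rho(K)^2-1-\log\rho(K)^2\big).$$
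As $m-1-\log m$ decreases on $(0,1)$, we conclude that $m\geq\rho(K)^2$.

Finally, It\^o's formula gives $\sigma''\geq2\E\tr\Gamma^3$. Since $\Gamma\geq0$, the Cauchy--Schwarz inequality yields $\sigma\sigma''\geq2\sigma'^2$. This is the concavity of $1/\sigma$.

(ii) Let $\theta=\beta^2/c^2$ and $\tau(t)=\int_0^t\theta$. Let $Y$ be the F\"ollmer process of $L$ run with the clock $\tau$, that is, $Y_0=o$ and
$$dY=\sqrt\theta\,dW-\theta V\,dt,\qquad V_t=\nabla\psi_L(\tau(t),Y_t).$$
By \eqref{follmer}, $Y_1\in L$ and $\frac12\E\int_0^1\theta|V|^2=\Lambda(L)$. Since $Z$ is a martingale, for $T<1$ we have
\begin{align*}
c\,\E h_L(Z_T)\geq c\,\E\langle Z_T,Y_1\rangle&=\int_0^T\beta\sigma\,dt-\E\int_0^1\theta\,\langle cZ_{\min\{t,T\}},V_t\rangle\,dt\\
&\geq\int_0^T\beta\sigma\,dt-\frac12\int_0^1\beta^2e\,dt-\Lambda(L).
\end{align*}
For $y\in L$ one has $f_K(T,x-ry)=f_{K+ry}(T,x)\leq f_{K+rL}(T,x)$. Hence $h_L(-\nabla f_K)\leq\frac d{dr}\big|_{0^+}f_{K+rL}$. Evaluating at $(T,W_T)$ and taking expectations gives
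$$\E h_L(Z_T)=\frac{\E h_L(-\nabla f_K(T,W_T))}{\gamma_n(K)}\leq\frac1{\gamma_n(K)}\int_{\sphere}h_L\,dS_{\gamma_n,K}.$$
Now let $T\to1$.
\end{proof}

\begin{thm}\label{explicit}
For all $n\geq1$, $K,L\in\Ke$ and $\lambda\in[0,1]$,
$$\rho\big((1-\lambda)K+\lambda L\big)\geq(1-\lambda)\rho(K)+\lambda\rho(L).$$
\end{thm}

\begin{proof}
We first prove a local estimate at an arbitrary $K\in\Ke$. Put
$$k=1-\rho(K)^2,\qquad \sigma_*=nk,\qquad e_*(t)=\frac{\sigma_*kt}{1-kt},\qquad a(t)=\frac{1-kt}{1-k/2}.$$
Then $\sigma_0\leq\sigma_*$, $\int_0^1a=1$ and $\int_0^1e_*=2\Lambda(K)=\int_0^1e$.

By Lemma \ref{clock}(i), the function $y=1-\sigma_0/\sigma$ is convex, with values in $[0,1)$. The quantity
$$\frac e{\sigma_*+e}=\frac{\sigma_0y}{\sigma_*-(\sigma_*-\sigma_0)y}$$
is an increasing convex function of $y$. So it is convex in $t$, and it vanishes at $t=0$. On the other hand, $e_*/(\sigma_*+e_*)=kt$. It follows that $e-e_*$ is nonpositive on an initial interval and nonnegative afterwards. Since $e-e_*$ has integral zero and $a^2$ is decreasing, $\int_0^1ea^2\leq\int_0^1e_*a^2$. Using also $\int_0^1a^2\geq1$, we obtain
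\begin{equation}\label{N}
\int_0^1\sigma a^2\,dt-\sigma_0\leq\int_0^1(\sigma_*+e_*)a^2\,dt-\sigma_*=\frac{nk^2}{2-k}=:N.
\end{equation}

For $M\in\Kn$, let $\delta=\gamma_n(K)^{-1}\int(h_M-h_K)\,dS_{\gamma_n,K}$. Apply Lemma \ref{clock}(ii) to $M$ with $\beta=1+\eps a$, where $|\eps|$ is small. Since $2\Lambda(K)=\int_0^1\sigma-\sigma_0$, the result can be written as
$$\Lambda(M)\geq\Lambda(K)-c\delta-\frac{\eps^2}2\int_0^1\sigma a^2\,dt+\frac{\sigma_0}2(c-1)^2,\qquad c=1+\eps+O(\eps^2).$$
For small $\delta$, take $\eps=-\delta/N$. By \eqref{N},
$$\Lambda(M)\geq\Lambda(K)-\delta+\frac{\delta^2}{2N}+O(|\delta|^3),$$
where the implied constant depends only on $K$.

By \eqref{rho}, $\rho=F(\Lambda)$, where $F$ is the inverse of $\rho\mapsto\frac n2(\rho^2-1)-n\log\rho$. At the point $\Lambda(K)$ one computes $F'<0$ and $F''=-F'/N$. The terms of order $\delta^2$ therefore cancel:
$$\rho(M)\leq\rho(K)-F'(\Lambda(K))\,\delta+O(|\delta|^3).$$
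Along a Minkowski segment in $\Ke$ passing through $K$, $\delta$ is a linear function of the increment of the parameter. Hence $\rho$ satisfies \eqref{criterion} along every such segment, and is concave.
\end{proof}

Combining Theorems \ref{second} and \ref{explicit} gives our main result.

\begin{thm}\label{main}
Let $q\in(0,1)$ and $v_0\in(0,1)$. There exists $n_0=n_0(q,v_0)$ such that
$$R\big((1-\lambda)K+\lambda L\big)^q\geq(1-\lambda)R(K)^q+\lambda R(L)^q$$
for all $n\geq n_0$, all $\lambda\in[0,1]$ and all $K,L\in\Ke$ with $\gamma_n(K),\gamma_n(L)\leq v_0$.
\end{thm}

\begin{proof}
Let $K_\lambda=(1-\lambda)K+\lambda L$, and let $r_0$ be the radius of the centered ball of Gaussian volume $v_0$. It suffices to verify \eqref{criterion} for the continuous function
$$g(\lambda)=\min\{R(K_\lambda),r_0\}^q.$$
Let $\alpha=\alpha(q,v_0)>0$ be a small number, to be fixed below, and let $n$ be so large that Lemma \ref{balls} applies. Fix $\lambda\in(0,1)$ and put $r=R(K_\lambda)$.

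If $r\geq r_0$, then $g$ attains its maximum at $\lambda$. If $r<(1-\alpha)\sqrt n$, then $g$ is concave near $\lambda$ by Theorem \ref{explicit} and Lemma \ref{balls}(ii). In both cases \eqref{criterion} holds at $\lambda$.

Assume now that $(1-\alpha)\sqrt n\leq r<r_0$. By \eqref{H} and \eqref{variation},
$$H(K_\lambda)\leq H(r\ball)=r\zeta'(r).$$
By Lemma \ref{balls}(i), $1+|z(K_\lambda)|\leq C\alpha\,r\zeta'(r)$. Apply Theorem \ref{second}, with $\delta=1-q$, to the bodies $K_\lambda$ and $K_{\lambda+t}$. Writing $s(t)=z(K_{\lambda+t})-z(K_\lambda)$ and $b=\ell_{K_\lambda}(L)-\ell_{K_\lambda}(K)$, we get for small $|t|$
$$s(t)+\frac d2\,s(t)^2\leq bt,\qquad d=\frac q{3(1+C_1\alpha)\,r\zeta'(r)},$$
where $C_1$ depends only on $q$ and $v_0$.

Define $G$ by $R^q=G(z)$, that is, $G=(\zeta^{-1})^q$. At the point $\zeta(r)$, Lemma \ref{balls}(i) gives
$$\frac{G''}{G'}=\frac1{r\zeta'}\Big(q-1-\frac{r\zeta''}{\zeta'}\Big)\leq\frac{q-\frac23+C\alpha}{r\zeta'}.$$
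Since $q<1$, we have $q-2/3<q/3$. We may therefore fix $\alpha$ so small that $G''/G'<d$. Then, for small $|t|$,
$$g(\lambda+t)-g(\lambda)\leq G'(\zeta(r))\Big(s(t)+\frac d2\,s(t)^2\Big)\leq G'(\zeta(r))\,bt.$$
So \eqref{criterion} holds at $\lambda$ in this case too.
\end{proof}

By intersecting with large centered balls, Theorems \ref{explicit} and \ref{main} extend to unbounded symmetric closed convex sets with nonempty interior. We end with the application to the even Gaussian Minkowski problem.

\begin{cor}\label{unique}
Let $q\in(0,1)$ and $n\geq n_0(q,3/4)$. If $K,L\in\Ke$ satisfy
$$S_{\gamma_n,K}=S_{\gamma_n,L}\qquad\text{and}\qquad R(K),R(L)\geq\sqrt{n-q},$$
then $K=L$. The conclusion fails for every $q>1$ and $n>q$.
\end{cor}

\begin{proof}
Let $K_\lambda=(1-\lambda)K+\lambda L$ and $V(\lambda)=\gamma_n(K_\lambda)$. By \eqref{ehrhard}, $R(K_\lambda)\geq\sqrt{n-q}$ for all $\lambda$. The derivative of $\gamma_n(r\ball)$ with respect to $r^q$ is a positive multiple of $r^{n-q}e^{-r^2/2}$, which is strictly decreasing for $r\geq\sqrt{n-q}$.

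Use Theorem \ref{main} where $V<3/4$, and \eqref{ehrhard} where $V>1/2$. We see that, near every point, $V$ is an increasing strictly concave function of a concave function. Hence $V$ is concave, and it is affine only if it is constant. By \eqref{variation} and the hypothesis,
$$V'(0)=\int_{\sphere}(h_L-h_K)\,dS_{\gamma_n,K}=V'(1).$$
So $V$ is affine, and therefore constant. Equality then holds in \eqref{ehrhard}, which forces $K=L$.

For the last assertion, the density of $S_{\gamma_n,r\ball}$ is a multiple of $r^{n-1}e^{-r^2/2}$. It takes equal values at distinct radii arbitrarily close to its maximum point $\sqrt{n-1}$.
\end{proof}

\end{document}
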